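\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}}

\newcommand{\wo}{\setminus}
\newcommand{\of}{\subseteq}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\tr}{tr}

\title{A Kruskal--Katona theorem for pure complexes and well-covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

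\begin{document}
\begin{abstract}
The independent sets of a well-covered graph form a pure simplicial complex. Cutler and Pebody proved the Roller Coaster Conjecture by finding all homogeneous linear inequalities among the face numbers of such complexes. We consider the older problem of deciding which vectors actually occur, for pure complexes and for well-covered graphs. In every fixed dimension we solve it outside a thin boundary layer.

Let $f_k$ count the faces with $k$ vertices in a complex whose facets have $q$ vertices, and define $x_k\ge q$ by
$kf_k-(q-k+1)f_{k-1}=\binom{x_k}{k-1}(x_k-q)$. We prove that $x_1\ge x_2\ge\cdots\ge x_q\ge q$. Conversely, every integer vector satisfying these inequalities with an additive constant to spare is the $f$-vector of a pure complex. If a factor $\exp(C\sqrt{\log x})$ is to spare, it is the independence sequence of a well-covered graph. Neither margin can be omitted. We also show that the minimum order of a graph with the clique property $P(k,q;m)$, which Cutler and Pebody asked for, is $m^{1+o(1)}$.
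\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Write $i_k(G)$ for the number of independent sets of size $k$ in a graph $G$, and $\alpha(G)$ for the largest size of an independent set. The graph is \emph{well-covered} if all its maximal independent sets have size $\alpha(G)$. More generally, a simplicial complex $\Delta$ is \emph{pure of rank $q$} if each of its facets has $q$ vertices. We let $f_k(\Delta)$ be the number of faces with $k$ vertices, so that $f_0=1$, and call $f(\Delta)=(f_1,\ldots,f_q)$ the \emph{$f$-vector} of $\Delta$. The \emph{independence sequence} $(i_1(G),\ldots,i_q(G))$ of a well-covered graph with $\alpha(G)=q$ is thus the $f$-vector of a pure complex of rank $q$. This paper is about which vectors arise in these two ways.

Brown, Dilcher, and Nowakowski \cite{BDN} conjectured that independence sequences of well-covered graphs are unimodal. Michael and Traves found counterexamples, and proved the following inequalities. Their counting argument applies to every pure complex.

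\begin{thm}[Michael, Traves \cite{MT}]\label{T:mt}
The $f$-vector of a pure complex of rank $q$ satisfies
\[
\frac{f_0}{\binom q0}\le\frac{f_1}{\binom q1}\le\cdots\le\frac{f_q}{\binom qq}.
\]
\end{thm}

Their Roller Coaster Conjecture stated that the numbers $i_k(G)$ with $\ceil{q/2}\le k\le q$ can appear in any order of size. After partial results in \cite{MT} and by Matchett \cite{M}, Cutler and Pebody derived the conjecture from the next theorem. Their method has since been applied to Gorenstein algebras by Holleben and Nicklasson \cite{HN}.

\begin{thm}[Cutler, Pebody \cite{CP}]\label{T:cp}
Suppose that $0\le a_1/\binom q1\le\cdots\le a_q/\binom qq$ and $\epsilon>0$. Then some well-covered graph $G$ with $\alpha(G)=q$ and some $T>0$ satisfy $\abs{i_k(G)/T-a_k}<\epsilon$ for $1\le k\le q$.
\end{thm}

This describes the closed cone spanned by the independence sequences. It does not show that any given vector occurs, and it gives no information about terms that are of smaller order than $i_q(G)$.

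For complexes that need not be pure, the Kruskal--Katona theorem \cite{Kr,Ka} characterizes the $f$-vectors. It is most often used in the following form.

\begin{thm}[Lov\'asz \cite{L}]\label{T:lovasz}
If a simplicial complex has $f_k=\binom yk$ for a real number $y\ge k\ge1$, then $f_{k+1}\le\binom y{k+1}$.
\end{thm}

Finding a counterpart for pure complexes is a long-standing problem; see Hibi \cite{H} and the monograph \cite{BMMNZ}, which also treat the related pure $O$-sequences. Colbourn, Keranen, and Kreher \cite{CKK} gave a complete answer in rank three. In general an exact answer would decide the existence of all Steiner systems, and Pastine and Zanello \cite{PZ}, who exhibited various irregularities of pure $f$-vectors, describe the problem as ``virtually intractable''. We know of no earlier characterization in higher rank, even an asymptotic one, that covers all rates of growth of the $f_k$.

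We will show that in every fixed rank the difficulty is confined to the boundary of an explicit region. The region is described by measuring the slack in Theorem~\ref{T:mt} on a suitable scale. Throughout, $[q]=\set{1,\ldots,q}$, logarithms are natural, and all constants, including those implicit in $O$, $\Omega$, and $\Theta$, depend only on $q$ unless we say otherwise.

\begin{definition}\label{D:param}
For $f=(f_1,\ldots,f_q)\in\Z^q$, put $f_0=1$ and, for $k\in[q]$, let
\[
e_k(f)=kf_k-(q-k+1)f_{k-1},\qquad \varphi_k(x)=\binom{x}{k-1}(x-q).
\]
The function $\varphi_k$ is an increasing bijection from $[q,\infty)$ to $[0,\infty)$. If every $e_k(f)$ is nonnegative, the \emph{parameters} of $f$ are the real numbers $x_k\ge q$ with $\varphi_k(x_k)=e_k(f)$. We also set $x_{q+1}=q$. We call $f$ \emph{admissible} if every $e_k(f)$ is nonnegative and
\[
x_1\ge x_2\ge\cdots\ge x_q.
\]
\end{definition}

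Note that $x_1=f_1$, and that the complex generated by all $q$-subsets of an $n$-set has $x_k=n$ for every $k\in[q]$. The $f$-vector is recovered from the parameters by
\begin{equation}\label{eqn:recover}
\frac{f_k}{\binom qk}=1+\sum_{j=1}^k\frac{\varphi_j(x_j)}{j\binom qj}.
\end{equation}
Theorem~\ref{T:mt} says precisely that the parameters exist. Our first result is that they decrease.

\begin{thm}\label{T:necessary}
The $f$-vector of every pure complex of rank $q$ is admissible.
\end{thm}

For pure complexes this contains both Theorem~\ref{T:mt} and Theorem~\ref{T:lovasz}, and it says more than the two together. For $q=4$, for example, it gives $4f_4-f_3=O\bigl((3f_3-2f_2)^{4/3}\bigr)$. Our main theorem is that admissibility is also sufficient, up to an additive constant in the parameters.

\begin{thm}\label{T:pure}
For every $q$ there is a constant $C$ with the following property. If $f\in\Z^q$ is admissible and
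\[
x_k\ge x_{k+1}+C\qquad\text{for every $k\in[q]$ with $x_k>q$},
\]
then $f$ is the $f$-vector of a pure complex of rank $q$.
\end{thm}

For graphs a wider margin is needed, but it is still smaller than any power.

\begin{thm}\label{T:graph}
For every $q\ge2$ there is a constant $C$ with the following property. If $f\in\Z^q$ is admissible and
\[
x_k\ge x_{k+1}\exp\bigl(C\sqrt{\log x_{k+1}}\bigr)\qquad\text{for every $k\in[q]$ with $x_k>q$},
\]
then there is a well-covered graph $G$ with $\alpha(G)=q$ and $i_k(G)=f_k$ for all $k\in[q]$.
\end{thm}

Both theorems realize $f$ exactly, with no scaling and no divisibility conditions. They do not decide the admissible vectors that lie within the margins, and those include some famous problems. A pure complex with $x_1=\cdots=x_t=n$ and $x_{t+1}=\cdots=x_q=q$ is the same thing as a Steiner system $S(t,q,n)$. Since there is no projective plane of order six, we cannot take $C=0$ in Theorem~\ref{T:pure}. Likewise, if $q=3$ and $x_3=3$ in Theorem~\ref{T:graph}, then each edge of the complement of $G$ lies in exactly one triangle. The theorem of Ruzsa and Szemer\'edi \cite{RS} then gives $x_2=o(x_1)$, so no constant factor is a sufficient margin. A margin of $\exp(o(\sqrt{\log x_{k+1}}))$ would improve on their construction for the $(6,3)$-problem.

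We record three consequences. The first says that no further inequality can cut much off the admissible region. The second lists all possible growth rates of independence sequences. The third is an exact form of the Roller Coaster Conjecture.

\begin{cor}\label{C:dense}
Let $y_1\ge\cdots\ge y_q\ge q\ge2$ be real numbers. There is a pure complex of rank $q$ with $y_k\le x_k\le y_k+O(1)$ for all $k\in[q]$. There is also a well-covered graph with independence number $q$ whose independence sequence has $y_k\le x_k\le y_k\exp(O(\sqrt{\log y_k}))$ for all $k\in[q]$.
\end{cor}

\begin{cor}\label{C:exponents}
Let $q\ge2$ and $a_1,\ldots,a_q>0$. There are well-covered graphs $G_n$ with $\alpha(G_n)=q$ and $i_k(G_n)=n^{a_k+o(1)}$ for all $k\in[q]$ if and only if
\[
a_1\le a_2\le\cdots\le a_q\qquad\text{and}\qquad \frac{a_1}1\ge\frac{a_2}2\ge\cdots\ge\frac{a_q}q.
\]
\end{cor}

\begin{cor}\label{C:exact}
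Let $q\ge2$, and fix integers $c_k$ for $\ceil{q/2}\le k\le q$. For every sufficiently large integer $T$ there is a well-covered graph $G$ with $\alpha(G)=q$ and $i_k(G)=T+c_k$ for $\ceil{q/2}\le k\le q$.
\end{cor}

The graphs in Theorem~\ref{T:graph} are assembled from graphs of a kind introduced in \cite{CP}.

\begin{definition}
Let $0\le k<q$ and $m\ge1$. A graph has \emph{property $P(k,q;m)$} if its maximal cliques all have $q$ vertices, exactly one of them contains any given $(k+1)$-clique, and at least $m$ of them contain any given $k$-clique. Let $n(k,q;m)$ be the least order of such a graph.
\end{definition}

Cutler and Pebody proved that $n(k,q;m)\le qm^{\binom{q-1}k}$ and asked for the true value. We determine it up to a factor $m^{o(1)}$.

\begin{thm}\label{T:order}
If $k=0$ or $k=q-1$, then $n(k,q;m)=qm$. If $1\le k\le q-2$, then $n(k,q;m)/m\to\infty$ as $m\to\infty$, and for $m\ge2$ we have
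\[
n(k,q;m)\le m\exp\bigl(O(\sqrt{\log m})\bigr).
\]
\end{thm}

The closest earlier result is due to Gowers and Janzer \cite{GJ}. They built graphs with $n$ vertices and $n^{k+1}\exp(-O(\sqrt{\log n}))$ cliques of size $q$ in which each $(k+1)$-clique lies in \emph{at most} one $q$-clique. To obtain well-covered graphs we need every clique, of every size, to extend to a $q$-clique. This cannot be arranged by discarding the cliques that fail, since only vertices and edges can be deleted.

We prove Theorem~\ref{T:order} in Section~\ref{S:construction} and Theorem~\ref{T:necessary} in Section~\ref{S:necessary}. Sections~\ref{S:graphs} and~\ref{S:pure} contain the proofs of Theorems~\ref{T:graph} and~\ref{T:pure}; only the latter uses the existence of designs. The corollaries are derived in Section~\ref{S:corollaries}.

\section{Graph construction}\label{S:construction}

Our construction combines two known ideas. The first, which goes back to Behrend \cite{B} and is the basis of \cite{GJ}, is that inner products in a Euclidean space can force linear relations. The second, from \cite{CP}, is to attach to each $k$-set $I\of[q]$ a label which is seen only by the parts of the graph outside $I$. We use the labels to perturb the prescribed inner products. A clique of size at most $k$ leaves some label free, so it imposes only approximate conditions on a new vertex. A clique of size $k+1$ fixes every label and is rigid.

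Fix $1\le k<q$. We begin with an integral version of a Reed--Solomon code. Given matrices $A_i$ with the same number of columns, write $A_J$ for the matrix obtained by stacking the $A_i$ with $i\in J$.

\begin{lem}\label{lem:matrices}
There are a positive integer $g$ and $g\times h$ integer matrices $A_1,\ldots,A_q$, where $h=(k+1)g$, such that $A_J$ is invertible over $\Z$ for every $(k+1)$-set $J\of[q]$.
\end{lem}

\begin{proof}
Let $p>q$ be prime and let $\zeta$ be a primitive $p$th root of unity. The ring $\Z[\zeta]$ is free of rank $g=p-1$ over $\Z$. Put $t_i=1+\zeta+\cdots+\zeta^{i-1}$. For $1\le j<i\le q$, the difference $t_i-t_j=\zeta^j(\zeta^{i-j}-1)/(\zeta-1)$ is a cyclotomic unit. Let $A_i$ be the matrix over $\Z$ of the map $(c_0,\ldots,c_k)\mapsto\sum_uc_ut_i^u$ from $\Z[\zeta]^{k+1}$ to $\Z[\zeta]$. Any $k+1$ of these maps together form an isomorphism, because their Vandermonde determinant is a unit.
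\end{proof}

Fix such matrices, and let $\norm{\cdot}$ be the Frobenius norm. Let $d\ge h$ and $M\ge1$ be integers, and set $N=dM^2$. A \emph{label} for a $k$-set $I\of[q]$ is a symmetric $h\times h$ integer matrix $S_I$ such that
\[
\norm{S_I}\le2^{-q-1}N\qquad\text{and}\qquad A_iS_IA_j\tp=0\quad\text{for all $i,j\in I$}.
\]
The zero matrix is always a label. Given a labeling $S=(S_I)$ of all the $k$-subsets of $[q]$, let
\[
Q(S)=N\cdot\mathrm{Id}+\sum_IS_I,\qquad Q_{ij}(S)=A_iQ(S)A_j\tp.
\]
The eigenvalues of $Q(S)$ lie in $[N/2,3N/2]$. The matrix $Q_{ij}(S)$ depends only on the labels $S_I$ with $\set{i,j}\not\of I$, so it is defined as soon as those labels are given.

\begin{definition}
The graph $F(d,M)$ has vertices of $q$ types. A vertex of type $i$ is a pair $(X,S)$, where $S$ is a labeling of the $k$-sets that omit $i$, and $X$ is a $g\times d$ integer matrix with $XX\tp=Q_{ii}(S)$. A vertex $(X,S)$ of type $i$ is adjacent to a vertex $(X',S')$ of type $j$ if $i\ne j$, the labelings agree wherever both are defined, and $X(X')\tp=Q_{ij}(S\cup S')$.
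\end{definition}

The vertices of a clique have distinct types. If $J$ is their set of types, then their labelings combine into a labeling of the $k$-sets that do not contain $J$. We write $X_j$ for the matrix of the vertex of type $j$.

\begin{lem}\label{lem:rigid}
Every $(k+1)$-clique of $F(d,M)$ lies in exactly one maximal clique, which has $q$ vertices.
\end{lem}

\begin{proof}
Let $J$ be the set of types of the clique. No $k$-set contains $J$, so the clique determines a labeling $S$ of all $k$-sets. Write $Q=Q(S)$. Then $X_JX_J\tp=A_JQA_J\tp$, so the integer matrix $Y=A_J^{-1}X_J$ satisfies $YY\tp=Q$. For $l\in[q]$, let $v_l$ consist of $A_lY$ and the restriction of $S$ to the sets omitting $l$. These are $q$ pairwise adjacent vertices, and they include the given ones.

Let $(X,S')$ be a common neighbor of the given clique, of type $l\notin J$. Each $k$-set omits some $j\in J$, so $S'$ is a restriction of $S$. Hence $XX\tp=A_lQA_l\tp$ and $XX_J\tp=A_lQA_J\tp$, and the second equation gives $XY\tp=A_lQ$. Expanding, we find that
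\[
(X-A_lY)(X-A_lY)\tp=0.
\]
Thus $X=A_lY$, and the neighbor is $v_l$.
\end{proof}

\begin{lem}\label{lem:extend}
There is a constant $\delta\in(0,1)$ such that the following holds when $\delta M\ge1$. If a clique of $F(d,M)$ has set of types $J$, where $0\le\abs J\le k$, and $l\in[q]\wo J$, then the clique has at least $(\delta M)^{gd}$ common neighbors of type $l$.
\end{lem}

\begin{proof}
Extend the labeling of the clique to a labeling $S$ of all $k$-sets by giving the label $0$ to each set containing $J$, and write $Q=Q(S)$. Since $Q$ is positive definite and $d\ge h$, there is a real $h\times d$ matrix $Y$ with $YY\tp=Q$. The rows of $A_JY$ and the rows of $X_J$ have the same Gram matrix. After multiplying $Y$ on the right by an orthogonal matrix, we may therefore assume that $A_jY=X_j$ for $j\in J$. Note that $\norm Y^2=\tr Q=O(N)$.

Let $X$ be any integer matrix whose entries are within $\delta M$ of those of $A_lY$. There are at least $(\delta M)^{gd}$ such matrices, and each has $\norm{X-A_lY}\le\delta\sqrt{gN}$. Hence the integer matrices
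\[
E_j=XX_j\tp-Q_{lj}(S)\quad(j\in J),\qquad E_l=XX\tp-Q_{ll}(S)
\]
have norm $O(\delta N)$.

Choose a $k$-set $I$ with $J\of I\of[q]\wo\set l$, and let $A=A_{I\cup\set l}$. Let $E$ be the symmetric block matrix, with blocks indexed by $I\cup\set l$, that has $E_j$ in position $(l,j)$ and $E_j\tp$ in position $(j,l)$ for $j\in J\cup\set l$, and is zero elsewhere. Put $S_I^*=A^{-1}E(A^{-1})\tp$. This is a symmetric integer matrix of norm $O(\delta N)$, and $A_iS_I^*A_j\tp=0$ for $i,j\in I$. So it is a label for $I$, provided $\delta$ is small enough.

Obtain $S^*$ from $S$ by replacing the zero label of $I$ with $S_I^*$. Since $J\of I$, the labeling $S^*$ still extends that of the clique. By construction, $XX\tp=Q_{ll}(S^*)$ and $XX_j\tp=Q_{lj}(S^*)$ for $j\in J$. Therefore $X$, together with the restriction of $S^*$ to the sets omitting $l$, is a common neighbor of type $l$.
\end{proof}

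\begin{proof}[Proof of Theorem~\ref{T:order}]
We first prove the upper bound $m\exp(O(\sqrt{\log m}))$ for all $1\le k<q$ and $m\ge2$. Take
\[
d=\max\set{h,\ceil{\sqrt{\log m}}},\qquad M=\ceil{\delta^{-1}m^{1/(gd)}}.
\]
Then $(\delta M)^{gd}\ge m$. By Lemma~\ref{lem:extend}, no clique with at most $k$ vertices is maximal, and each $k$-clique has $m$ pairwise nonadjacent common neighbors. With Lemma~\ref{lem:rigid}, this shows that $F(d,M)$ has property $P(k,q;m)$.

There are $N^{O(1)}$ labelings. The matrix $X$ of a vertex has $\norm X^2=\tr(XX\tp)=O(dM^2)$. The unit cubes centered at all such integer matrices lie in a ball of radius $O(M\sqrt d)$ in $\R^{gd}$, and this ball has volume at most $(cM)^{gd}$ for a constant $c$. The order of $F(d,M)$ is therefore at most
\[
(cM)^{gd}N^{O(1)}\le m\,(2c/\delta)^{gd}N^{O(1)}=m\exp\bigl(O(\sqrt{\log m})\bigr),
\]
because $d$ and $\log N$ are both $O(\sqrt{\log m})$.

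Next let $1\le k\le q-2$, and take any graph with property $P(k,q;m)$. Suppose the common neighbors of some $(k-1)$-clique induce a graph with $n'$ vertices and $e'$ edges. This graph has minimum degree at least $m$, and each of its edges lies in a unique maximal clique, of size $q-k+1\ge3$. It thus has $O((n')^2)$ triangles, among which $\Omega(e')$ are pairwise edge-disjoint. The triangle removal lemma \cite{RS} gives $e'=o((n')^2)$, and so $m=o(n')$ as $m\to\infty$.

Finally, a graph with property $P(0,q;m)$ is a disjoint union of at least $m$ copies of $K_q$. The complete $q$-partite graph with parts of size $m$ has property $P(q-1,q;m)$. In any graph with this property, the $q$ subsets of size $q-1$ of a maximal clique have pairwise disjoint sets of common neighbors, each of size at least $m$. So $n(k,q;m)=qm$ in both cases.
\end{proof}

\section{A Kruskal--Katona inequality for pure complexes}\label{S:necessary}

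Let $\Delta$ be pure of rank $q$, and abbreviate $e_k(f(\Delta))$ to $e_k(\Delta)$. For a face $\sigma$, let $N(\sigma)$ be the set of vertices $v\notin\sigma$ for which $\sigma\cup\set v$ is a face. Define the \emph{excess} of $\sigma$ to be
\[
\exc(\sigma)=\abs{N(\sigma)}-(q-\abs\sigma).
\]

\begin{lem}\label{lem:excess}
Every face has $\exc(\sigma)\ge0$, with equality exactly when $\sigma$ lies in only one facet. If $v\in N(\sigma)$, then $\exc(\sigma\cup\set v)\le\exc(\sigma)$. For $k\in[q]$,
\[
e_k(\Delta)=\sum_{\sigma\in\Delta,\ \abs\sigma=k-1}\exc(\sigma).
\]
\end{lem}

\begin{proof}
A facet containing $\sigma$ contributes $q-\abs\sigma$ vertices to $N(\sigma)$, and a second facet contributes at least one more. The second claim holds because $N(\sigma\cup\set v)\of N(\sigma)\wo\set v$. For the third, the sum of $\abs{N(\sigma)}$ counts each face of size $k$ exactly $k$ times.
\end{proof}

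The induction that follows is modeled on Keevash's proof \cite{Ke1} of Theorem~\ref{T:lovasz}, with the sums of excesses in place of the face numbers.

\begin{proof}[Proof of Theorem~\ref{T:necessary}]
By Lemma~\ref{lem:excess}, the parameters exist. Since $\varphi_{k+1}(x)=\varphi_k(x)(x-k+1)/k$, it suffices to prove that, for $1\le k<q$ and $x\ge q$,
\begin{equation}\label{eqn:step}
e_k(\Delta)=\varphi_k(x)\quad\Longrightarrow\quad e_{k+1}(\Delta)\le\frac{x-k+1}{k}\,e_k(\Delta).
\end{equation}
We use induction on $k$, for all ranks $q>k$ at once. If $k=1$, then $\Delta$ has $x$ vertices. Each has excess at most $x-q=e_1(\Delta)$, and \eqref{eqn:step} follows.

Let $k\ge2$. The link $\lk v=\set{\sigma:v\in N(\sigma)}$ of a vertex $v$ is pure of rank $q-1$, and the excess of $\sigma$ in $\lk v$ equals the excess of $\sigma\cup\set v$ in $\Delta$. Put $a_v=e_{k-1}(\lk v)$ and $b_v=e_k(\lk v)$, computed in rank $q-1$. Then
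\begin{equation}\label{eqn:sums}
\sum_va_v=(k-1)e_k(\Delta),\qquad\sum_vb_v=k\,e_{k+1}(\Delta).
\end{equation}
In the sum defining $e_k(\Delta)$, the faces containing $v$ contribute $a_v$. By Lemma~\ref{lem:excess}, the faces in $\lk v$ contribute at least $b_v$. Hence $a_v+b_v\le e_k(\Delta)$.

We claim that
\begin{equation}\label{eqn:local}
b_v\le\frac{x-k+1}{k-1}\,a_v\qquad\text{for every vertex $v$.}
\end{equation}
Let $A=\binom{x-1}{k-2}(x-q)$. If $a_v\ge A$, then
\[
b_v\le e_k(\Delta)-A=\binom{x-1}{k-1}(x-q)=\frac{x-k+1}{k-1}\,A,
\]
which gives \eqref{eqn:local}. If $a_v<A$, then $a_v=\binom y{k-2}(y-(q-1))$ for some $y$ with $q-1\le y<x-1$. The induction hypothesis for $\lk v$ gives $b_v\le a_v(y-k+2)/(k-1)$, and \eqref{eqn:local} holds again. Summing \eqref{eqn:local} over $v$ and using \eqref{eqn:sums}, we obtain \eqref{eqn:step}.
\end{proof}

To recover Theorem~\ref{T:lovasz} for a pure complex, suppose that $k<q$ and $f_k=\binom yk$, so that $y\ge q$. Setting every parameter in \eqref{eqn:recover} equal to $y$ gives the vector $(\binom yj)_j$. As the $x_j$ decrease, we must have $x_k\le y$. Hence $x_{k+1}\le y$, and \eqref{eqn:recover} yields $f_{k+1}\le\binom y{k+1}$.

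\section{A converse for well-covered graphs}\label{S:graphs}

For $r\in\Z^q$, let $\ell_1(r)=r_1$, and let $\ell_k(r)=kr_k-(q-k+1)r_{k-1}$ for $2\le k\le q$. Thus $\ell_k$ is the linear part of $e_k$, and the two agree when $k\ge2$. For $0\le s\le q$, define the lattice
\[
\Lambda_s=\set{r\in\Z^q:\ell_j(r)=0\text{ for all }j>s}.
\]
We have $\Lambda_0=\set0$. For $s\ge1$, Lemma~\ref{lem:excess} shows that $f(\Delta)\in\Lambda_s$ whenever distinct facets of $\Delta$ share fewer than $s$ vertices. Let $\Sigma_0$ be the complex with a single facet. For $1\le i<q$, let $\Sigma_i$ have two facets, sharing exactly $i$ vertices.

\begin{lem}\label{lem:lattice}
For $s\in[q]$, the vectors $f(\Sigma_0),\ldots,f(\Sigma_{s-1})$ form a basis of $\Lambda_s$ over $\Z$. Moreover, $\ell_s(f(\Sigma_{s-1}))>0$, and this number divides $\ell_s(r)$ for every $r\in\Lambda_s$.
\end{lem}

\begin{proof}
A vector $r$ lies in $\Lambda_s$ if and only if $r_j=\binom qjr_q$ for $s\le j\le q$. So $r\mapsto(r_1,\ldots,r_{s-1},r_q)$ identifies $\Lambda_s$ with $\Z^s$. In these coordinates the vectors $2f(\Sigma_0)-f(\Sigma_i)=(\binom ij)_j$ for $1\le i<s$, followed by $f(\Sigma_0)$, form a triangular matrix with unit diagonal. This proves the first statement. The form $\ell_s$ vanishes on all the basis vectors except $f(\Sigma_{s-1})$, where its value is $q-s+1$.
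\end{proof}

In this section it is convenient to count cliques. Call a graph $F$ a \emph{piece} if all its maximal cliques have $q$ vertices, and let $f(F)$ be the $f$-vector of its complex of cliques. A disjoint union of pieces is a piece, and $f$ is additive over disjoint unions. The complement of a piece $F$ is well-covered and has independence sequence $f(F)$. Each $\Sigma_i$ is the clique complex of a piece, which we also call $\Sigma_i$.

\begin{lem}\label{lem:piece}
There is a constant $R_0$ such that, for $2\le k\le q$ and $R\ge R_0$, some piece $F$ with at most $R^{1/k}$ vertices has $f(F)\in\Lambda_k$ and
\[
R\exp\bigl(-O(\sqrt{\log R})\bigr)\le\ell_k(f(F))\le R.
\]
\end{lem}

\begin{proof}
Let $m=\floor{R^{1/k}\exp(-c\sqrt{\log R})}$, where $c$ is a large constant. By Theorem~\ref{T:order}, some graph $F$ with at most $R^{1/k}$ vertices has property $P(k-1,q;m)$. Then $f(F)\in\Lambda_k$ and $\ell_k(f(F))\le kf_k(F)\le R$.

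The maximal cliques through a $(k-1)$-clique are disjoint outside it. So each $(k-1)$-clique has excess at least $m-1$ and has at least $m$ common neighbors. Every smaller clique lies in a $(k-1)$-clique, and so it too has at least $m$ common neighbors. Hence $f_{k-1}(F)\ge m^{k-1}/(k-1)!$, and Lemma~\ref{lem:excess} gives $\ell_k(f(F))\ge(m-1)m^{k-1}/(k-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graph}]
If every $x_k$ equals $q$, take the edgeless graph on $q$ vertices. Otherwise let $s$ be the largest index with $x_s>q$, so that $f\in\Lambda_s$. For $k\le s$ and large $C$ we have $x_k\ge2q$, and therefore
\begin{equation}\label{eqn:size}
\Omega(x_k^k)\le\ell_k(f)\le x_k^k.
\end{equation}

We choose pieces in stages $k=s,s-1,\ldots,1$. At any moment, let $r$ be $f$ minus the sum of the $f$-vectors of the pieces chosen so far. We will ensure that $r\in\Lambda_{k-1}$ at the end of stage $k$. For $k\ge2$ we will also ensure that stage $k$ uses at most $\exp(O(\sqrt{\log x_k}))$ pieces, each with $O(x_k)$ vertices. The implied constants here do not depend on $C$.

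Consider the start of stage $k$, when $r\in\Lambda_k$. A piece with $n$ vertices has $0\le\ell_k\le n^k$. The pieces from the earlier stages thus have total $\ell_k$ between $0$ and
\[
x_{k+1}^k\exp\bigl(O(\sqrt{\log x_{k+1}})\bigr).
\]
When $C$ is large, the hypothesis and \eqref{eqn:size} show that this is at most $\ell_k(f)$. Hence $0\le\ell_k(r)\le x_k^k$.

Suppose $k\ge2$. As long as $\ell_k(r)\ge R_0$, choose the piece given by Lemma~\ref{lem:piece} for $R=\ell_k(r)$. It has at most $x_k$ vertices. Choosing it keeps $r$ in $\Lambda_k$, keeps $\ell_k(r)$ nonnegative, and removes a proportion at least $\exp(-O(\sqrt{\log x_k}))$ of $\ell_k(r)$. So after at most $\exp(O(\sqrt{\log x_k}))$ steps we have $0\le\ell_k(r)<R_0$. By Lemma~\ref{lem:lattice}, a further $O(1)$ copies of $\Sigma_{k-1}$ make $\ell_k(r)=0$, and this ends the stage. In stage $1$ we simply use as many copies of $\Sigma_0$ as are needed to make $\ell_1(r)=0$.

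At the end, $r\in\Lambda_0=\set0$. The complement of the disjoint union of all the chosen pieces is the required graph.
\end{proof}

\section{A converse for pure complexes}\label{S:pure}

Disjoint unions are too wasteful for Theorem~\ref{T:pure}, so we work on nested vertex sets of sizes close to $x_1,x_2,\ldots$. We build a complex whose parameters are roughly right, together with a supply of optional facets, called switches. Each switch has a known effect on the $f$-vector, and we then solve for the number of switches of each kind.

A \emph{block} is a set of $q$ vertices. We need the existence of designs, first proved by Keevash \cite{Ke2}, in the following minimum degree form.

\begin{thm}[Glock, K\"uhn, Lo, Osthus {\cite[Theorem 1.4]{GKLO}}]\label{T:designs}
For $1\le b\le q$ there are $\gamma>0$ and $n_0$ with the following property. Let a $b$-uniform hypergraph have $n\ge n_0$ vertices. Suppose that each $(b-1)$-set lies in at least $(1-\gamma)n$ edges and that, for $0\le i<b$, the number of edges containing any $i$-set is divisible by $\binom{q-i}{b-i}$. Then there is a family of blocks whose $b$-subsets partition the edge set.
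\end{thm}

The cases $b=1$ and $b=q$ are trivial. Fix $\gamma\le1/2$ and $n_0$ that work for all $b\in[q]$, and let $L=(q!)^2$.

\begin{lem}\label{lem:hole}
Let $b\in[q]$ and $H\of V$. Suppose that $\abs V\ge n_0$, that $q\le\abs H\le\gamma\abs V$, and that $\abs V\equiv\abs H\equiv q\pmod L$. Then there is a family of blocks in $V$ whose $b$-subsets partition $\binom Vb\wo\binom Hb$.
\end{lem}

\begin{proof}
In the hypergraph $\binom Vb\wo\binom Hb$, each $(b-1)$-set lies in at least $\abs V-\abs H$ edges. An $i$-set lies in either $\binom{\abs V-i}{b-i}$ or $\binom{\abs V-i}{b-i}-\binom{\abs H-i}{b-i}$ edges. Both binomial coefficients are congruent to $\binom{q-i}{b-i}$ modulo $q!$, so both are divisible by $\binom{q-i}{b-i}$. Now apply Theorem~\ref{T:designs}.
\end{proof}

We also use the Lov\'asz Local Lemma in a standard form \cite{MR}. Suppose that each of finitely many events is mutually independent of all the others outside a set of neighbors, and that the probabilities of any event and its neighbors sum to at most $1/8$. Then with positive probability none of the events occurs.

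For the rest of this section, let $f$ satisfy the hypothesis of Theorem~\ref{T:pure}. If every $x_k$ equals $q$, then $f=f(\Sigma_0)$. So we may let $s\ge1$ be the largest index with $x_s>q$; then $f\in\Lambda_s$. We take an integer $K$ that is large in terms of $q$, and then take $C$ large in terms of $K$. Implied constants depend on neither $K$ nor $C$.

Choose sets
\[
V_1\supseteq U_1\supseteq V_2\supseteq U_2\supseteq\cdots\supseteq V_s\supseteq U_s\supseteq V_{s+1}
\]
with $\abs{V_{s+1}}=q$ and, for $k\in[s]$,
\[
x_k+K^2\le\abs{V_k}<x_k+K^2+L,\qquad\abs{V_k}\equiv q\pmod L,\qquad\abs{U_k}=\floor{x_k}-K.
\]
This is possible because $x_k\ge x_{k+1}+C$. Note that $K^2\le\abs{V_k\wo U_k}\le2K^2$.

Call $b\in[s]$ a \emph{break} if $\abs{V_{b+1}}\le\gamma\abs{V_b}$. As $C$ is large, $s$ is a break. Cutting after each break divides $[s]$ into intervals, which we call \emph{runs} and order from left to right. Whenever a run $[a,b]$ is under discussion, we write
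\[
n=\abs{V_b},\qquad H=V_{b+1},\qquad W=V_b\wo H.
\]
Then $n\ge C$ and $\abs W\ge n/2$, and the numbers $x_k$, $\abs{V_k}$, and $\abs{U_k}$ are $\Theta(n)$ for $a\le k\le b$. Let
\[
\cS=\binom{V_a}{a-1}\cup\bigcup_{j=a}^{b-1}\binom{U_j}{j}.
\]
For $a\le k\le b$, every subset of $V_k$ of size less than $k$ is contained in a member of $\cS$.

\begin{lem}\label{lem:run}
There is a constant $\eta>0$ such that each run $[a,b]$ has a family of blocks in $V_a$ with the following properties. The family consists of a \emph{covering block} $B_S$ for each $S\in\cS$ and a set of \emph{$k$-switches} for each $k\in[a,b]$.
\begin{enumerate}
\item[(i)] Each block meets $H$, and meets every other block of the family, in fewer than $b$ vertices.
\item[(ii)] For $S\in\cS$ we have $S\of B_S\of S\cup W$.
\item[(iii)] For $a\le k<b$, there are at least $\eta K^2n^{k-1}$ $k$-switches. Each has the form $\set z\cup T$ with $z\in V_k\wo U_k$ and $T\of W$, and none of its $k$-subsets containing $z$ lies in another block of the family.
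\item[(iv)] The $b$-switches lie in $V_b$, and their number is $\bigl(\binom nb-\binom{\abs H}b\bigr)/\binom qb-O(n^{b-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
We first choose the covering blocks. Independently for each $S\in\cS$, form $B_S$ by adding to $S$ a uniformly random $(q-\abs S)$-subset of $W\wo S$. Then $\abs{B_S\cap H}\le\abs S<b$. Fix a $b$-set $\tau$. There are $O(n^{j-i})$ sets $S\in\cS$ with $\abs S=j$ and $\abs{S\cap\tau}=i$, and for each of them the probability that $\tau\of B_S$ is $O(n^{i-b})$. Since $j\le b-1$, we get
\[
\sum_{S\in\cS}\Pr(\tau\of B_S)=O(1/n).
\]
For distinct $S,S'\in\cS$, consider the event that $\abs{B_S\cap B_{S'}}\ge b$. Conditioning on $B_S$ shows that the events involving a given $S$ have total probability $O(1/n)$. Each event is mutually independent of all those involving neither of its two sets. By the Local Lemma, we can choose the $B_S$ so that any two share fewer than $b$ vertices.

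Next, for each $k$ with $a\le k<b$ and each $z\in V_k\wo U_k$, we choose $\ceil{\eta n^{k-1}}$ blocks $\set z\cup T$ with $T\in\binom W{q-1}$, one at a time. Note that $z\notin V_b$, so these blocks miss $H$. We require that no earlier block contains a $b$-subset of $T$, or a $k$-subset of $\set z\cup T$ that includes $z$. The new block then shares no $b$-set with an earlier block.

The number of earlier blocks is $O(n^{b-1}+K^2n^{b-2})=O(n^{b-1})$, so the first requirement excludes a proportion $O(1/n)$ of the sets $T$. For the second, consider the earlier blocks containing $z$. Fewer than $\eta n^{k-1}$ of them are switches. The others are blocks $B_S$ with $z\in S$. For these, $\abs S\le k-1$, since larger members of $\cS$ lie in $U_k$. If $k=1$, then no earlier block contains $z$, as we may assume $\eta<1$. If $k\ge2$, then $O(\eta n^{k-1}+n^{k-2})$ do, and they exclude a proportion $O(\eta+1/n)$ of the sets $T$. So for a small enough constant $\eta$ there is always a choice of $T$. The only switches containing $z$ are the ones chosen for $z$, and (iii) follows.

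Finally, take the family given by Lemma~\ref{lem:hole} for $V_b$ and $H$, and discard each of its blocks that shares a $b$-set with a block already chosen. This discards $O(n^{b-1})$ blocks. The remaining ones are the $b$-switches. They contain no vertex outside $V_b$, so (iii) is preserved.
\end{proof}

Fix such a family for every run. The blocks of all runs after $[a,b]$ lie in $H$. So (i) gives:
\begin{equation}\label{eqn:separate}
\text{a block of the run $[a,b]$ meets every other block, of any run, in fewer than $b$ vertices.}
\end{equation}
Indeed, for a block of an earlier run this follows from (i) applied to that run, whose break is smaller than $b$.

Let $\Delta_0$ be the complex generated by the covering blocks of all the runs. By \eqref{eqn:separate}, we have $f(\Delta_0)\in\Lambda_s$. For $k$ in the run $[a,b]$, define $w^k\in\Z^q$ by
\[
w^k_j=\begin{cases}
0&\text{if $j<k$},\\
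\binom{q-1}{j-1}&\text{if $k\le j<b$},\\
\binom qj&\text{if $j\ge b$}.
\end{cases}
\]
Observe that $\ell_j(w^k)=0$ unless $k\le j\le b$, and that $\ell_k(w^k)=kw^k_k>0$.

\begin{lem}\label{lem:switch}
Adding to $\Delta_0$ any $t_k$ of the $k$-switches, for each $k\in[s]$, gives a pure complex with $f$-vector $f(\Delta_0)+\sum_kt_kw^k$.
\end{lem}

\begin{proof}
Let $B$ be a $k$-switch in the run $[a,b]$. We show that each subset of $B$ either belongs to $\Delta_0$ or lies in no other block, and that $w^k$ counts the subsets of the second kind.

Subsets of size at least $b$ lie in no other block, by \eqref{eqn:separate}. Subsets of size less than $k$ belong to $\Delta_0$, because $B\of V_k$. This settles the case $k=b$.

Now let $k<b$ and $B=\set z\cup T$, and consider a subset of size $j$ with $k\le j<b$. If it omits $z$, then it lies in $V_b$ and so belongs to $\Delta_0$. Suppose it contains $z$. By (iii) it lies in no other block of the same run. It lies in no block of a later run, since $z\notin H$. It lies in no block of an earlier run, by \eqref{eqn:separate} for that run, since $j\ge a$. There are $\binom{q-1}{j-1}$ such subsets.
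\end{proof}

\begin{lem}\label{lem:base}
For $k$ in the run $[a,b]$, we have
\[
e_k(\Delta_0)=\begin{cases}
k\binom{\abs{U_k}}k+O(n^{k-1})&\text{if $k<b$},\\[2pt]
b\binom{\abs H}b+O(n^{b-1})&\text{if $k=b$}.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\Delta'$ be generated by the covering blocks of $[a,b]$ and of the later runs. By \eqref{eqn:separate}, a block of an earlier run meets every other block in fewer than $k-1$ vertices. Adding it raises $f_{k-1}$ by $\binom q{k-1}$ and $f_k$ by $\binom qk$, which does not change $e_k$. So $e_k(\Delta_0)=e_k(\Delta')$. All vertices of $\Delta'$ lie in $V_a$, and hence $e_k(\Delta')=kf_k(\Delta')+O(n^{k-1})$.

Let $k<b$. Every $k$-subset of $U_k$ is a face of $\Delta'$. A facet of $\Delta'$ that is not contained in $U_k$ must be a block $B_S$ of the present run with $\abs S\le k-1$, and there are $O(n^{k-1})$ of these. Thus $f_k(\Delta')=\binom{\abs{U_k}}k+O(n^{k-1})$.

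Let $k=b$. The present run has $O(n^{b-1})$ covering blocks. If $b<s$, then the covering blocks of the later runs lie in $H$, and those of the next run cover every $b$-subset of $H$. If $b=s$, then there are no later runs and $\binom{\abs H}b=O(1)$. In both cases $f_b(\Delta')=\binom{\abs H}b+O(n^{b-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pure}]
The vectors $w^1,\ldots,w^s$ lie in $\Lambda_s$ and are linearly independent. They depend only on $q$ and the set of breaks, so they generate a sublattice of index $O(1)$ in $\Lambda_s$. By Lemma~\ref{lem:lattice}, every coset of this sublattice contains a combination of $f(\Sigma_0),\ldots,f(\Sigma_{s-1})$ with bounded nonnegative integer coefficients. Since $f-f(\Delta_0)\in\Lambda_s$, we can write
\begin{equation}\label{eqn:solve}
f=f(\Delta_0)+\sum_{k=1}^st_kw^k+f(\Sigma),
\end{equation}
where the $t_k$ are integers and $\Sigma$ is a disjoint union of $O(1)$ complexes $\Sigma_i$, possibly none.

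It remains to show that each $t_k$ lies between $0$ and the number of $k$-switches. We may then add $t_k$ of the $k$-switches to $\Delta_0$ for each $k$, and place $\Sigma$ on new vertices. By Lemma~\ref{lem:switch}, the result is a pure complex with $f$-vector $f$.

Fix a run $[a,b]$, and consider $k=a,\ldots,b$ in turn. We assume inductively that $t_j=O(Kn^{j-1})$ for $a\le j<k$. As $K\le n$, these $t_j$ are $O(n^{k-1})$. Applying $\ell_k$ to \eqref{eqn:solve} gives
\[
e_k(f)-e_k(\Delta_0)=kw^k_kt_k+\sum_{a\le j<k}t_j\ell_k(w^j)+O(1)=kw^k_kt_k+O(n^{k-1}).
\]
Also, $e_k(f)=\varphi_k(x_k)=k\binom{x_k}k+O(n^{k-1})$.

If $k<b$, then Lemma~\ref{lem:base} gives
\[
w^k_kt_k=\binom{x_k}k-\binom{\abs{U_k}}k+O(n^{k-1}).
\]
Here $K\le x_k-\abs{U_k}<K+1$, so $t_k=\Theta(Kn^{k-1})$ when $K$ is large. This continues the induction. It also shows that $t_k$ is positive and less than $\eta K^2n^{k-1}$, as required by Lemma~\ref{lem:run}(iii).

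If $k=b$, then Lemma~\ref{lem:base} gives
\[
\binom qbt_b=\binom{x_b}b-\binom{\abs H}b+O(n^{b-1}).
\]
Since $x_b\ge3n/4$ and $\abs H\le n/2$, we have $t_b>0$. Since $n-x_b\ge K^2$, we have $\binom nb-\binom{x_b}b=\Omega(K^2n^{b-1})$. Comparing with Lemma~\ref{lem:run}(iv), we see that there are more than $t_b$ $b$-switches when $K$ is large.
\end{proof}

\section{Proofs of the corollaries}\label{S:corollaries}

\begin{proof}[Proof of Corollary~\ref{C:dense}]
Given real numbers $z_1,\ldots,z_q\ge q$, we can choose integers $f_1,\ldots,f_q$ in turn so that $\varphi_k(z_k)\le e_k(f)<\varphi_k(z_k)+k$. Since $\varphi_k(z+k)\ge\varphi_k(z)+k$, the parameters of $f$ satisfy $z_k\le x_k\le z_k+q$. Set $z_{q+1}=q$ and
\[
z_k=\max\set{y_k,\psi(z_{k+1}+q)}\qquad(k=q,\ldots,1),
\]
where $\psi(z)=z+C$ for the first statement and $\psi(z)=z\exp(C\sqrt{\log z})$ for the second. Then $x_k\ge\psi(x_{k+1})$ for all $k$, so Theorem~\ref{T:pure} or Theorem~\ref{T:graph} applies. The upper bounds on the $x_k$ follow by downward induction, using $y_{k+1}\le y_k$.
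\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:exponents}]
The two chains of inequalities are necessary by Theorems~\ref{T:mt} and~\ref{T:lovasz}. Suppose that they hold. For large $n$, apply Corollary~\ref{C:dense} with $y_k=n^{a_k/k}$. The resulting graph has $\varphi_k(x_k)=n^{a_k+o(1)}$. As the $a_k$ are nondecreasing, \eqref{eqn:recover} gives $i_k(G_n)=n^{a_k+o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:exact}]
Let $f_k=T+c_k$ for $k\ge\ceil{q/2}$, and let $f_k=\floor{kT\binom qk/(q2^q)}$ for $1\le k<\ceil{q/2}$. As $T\to\infty$, the ratios $f_k/(T\binom qk)$ tend to positive limits that increase strictly with $k$. Hence $e_k(f)=\Theta(T)$ and $x_k=\Theta(T^{1/k})$ for all $k\in[q]$ when $T$ is large. Theorem~\ref{T:graph} now applies.
\end{proof}

\section{Conclusion}\label{S:conclusion}

Cutler and Pebody ended their paper with two problems. The first, the unimodality conjecture of Alavi, Erd\H{o}s, Malde, and Schwenk for forests, has recently been settled; see \cite{FLNYZ} for large forests and \cite{LVZ} for all forests. The second was to determine $n(k,q;m)$. Theorem~\ref{T:order} gives the exponent. For $(k,q)=(1,3)$, the remaining factor $m^{o(1)}$ is a form of the Ruzsa--Szemer\'edi problem.

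We have made no attempt to optimize the constant in Theorem~\ref{T:pure}, and our value depends on the threshold $n_0$ in Theorem~\ref{T:designs}. The theorem is therefore most useful when the face numbers are large compared with the rank.

\begin{question}
Can the constant $C$ in Theorem~\ref{T:pure} be bounded by a polynomial in $q$?
\end{question}

Pure $f$-vectors are the pure $O$-sequences that come from squarefree monomials. So Theorem~\ref{T:pure} also gives a sufficient condition for a sequence to be a pure $O$-sequence, and hence the Hilbert function of a level algebra. Theorem~\ref{T:necessary} does not carry over: the divisors of a fourth power of one variable give the vector $(1,1,1,1)$, which violates even Theorem~\ref{T:mt}.

\begin{question}
Is there a description of the pure $O$-sequences of a fixed socle degree that is as accurate as the one given by Theorems~\ref{T:necessary} and~\ref{T:pure}?
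\end{question}

\begin{thebibliography}{99}

\bibitem{B} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BMMNZ} M.~Boij, J.~Migliore, R.~M. Mir\'o-Roig, U.~Nagel, and F.~Zanello, \emph{On the shape of a pure $O$-sequence}, Mem. Amer. Math. Soc. \textbf{218} (2012), no.~1024.

\bibitem{BDN} J.~I. Brown, K.~Dilcher, and R.~J. Nowakowski, \emph{Roots of independence polynomials of well covered graphs}, J. Algebraic Combin. \textbf{11} (2000), 197--210.

\bibitem{CKK} C.~J. Colbourn, M.~S. Keranen, and D.~L. Kreher, \emph{$f$-vectors of pure complexes and pure multicomplexes of rank three}, Discrete Math. \textbf{320} (2014), 26--39.

\bibitem{CP} J.~Cutler and L.~Pebody, \emph{Maximal-clique partitions and the Roller Coaster Conjecture}, J. Combin. Theory Ser. A \textbf{145} (2017), 25--35.

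\bibitem{FLNYZ} E.~X. Fang, J.~Lu, E.~Nevo, Y.~Yao, and H.~Zheng, \emph{Unimodality of independence polynomials for sufficiently large forests}, arXiv:2609.20961.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no.~1406; arXiv:1611.06827.

\bibitem{GJ} W.~T. Gowers and B.~Janzer, \emph{Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques}, Combin. Probab. Comput. \textbf{30} (2021), 591--608.

\bibitem{H} T.~Hibi, \emph{What can be said about pure $O$-sequences?}, J. Combin. Theory Ser. A \textbf{50} (1989), 319--322.

\bibitem{HN} T.~Holleben and L.~Nicklasson, \emph{Roller Coaster Gorenstein algebras and Koszul algebras failing the weak Lefschetz property}, arXiv:2502.00155.

\bibitem{Ka} G.~O.~H. Katona, \emph{A theorem of finite sets}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, pp.~187--207.

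\bibitem{Ke1} P.~Keevash, \emph{Shadows and intersections: stability and new proofs}, Adv. Math. \textbf{218} (2008), 1685--1703.

\bibitem{Ke2} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{Kr} J.~B. Kruskal, \emph{The number of simplices in a complex}, Mathematical Optimization Techniques, Univ. of California Press, 1963, pp.~251--278.

\bibitem{LVZ} W.~Li, K.~Vallier, and T.~Zhang, \emph{Unimodality of forest independence polynomials}, arXiv:2610.07943.

\bibitem{L} L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{M} P.~Matchett, \emph{Operations on well-covered graphs and the Roller-Coaster Conjecture}, Electron. J. Combin. \textbf{11} (2004), R45.

\bibitem{MT} T.~S. Michael and W.~N. Traves, \emph{Independence sequences of well-covered graphs: non-unimodality and the Roller-Coaster Conjecture}, Graphs Combin. \textbf{19} (2003), 403--411.

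\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{PZ} A.~Pastine and F.~Zanello, \emph{Two unfortunate properties of pure $f$-vectors}, Proc. Amer. Math. Soc. \textbf{143} (2015), 955--964.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), vol.~II, North-Holland, 1978, pp.~939--945.

\end{thebibliography}

\end{document}
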